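\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Maximal bifix decoding without free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, starting from the definitions, that every maximal
bifix decoding of a uniformly recurrent tree set is a uniformly recurrent
tree set. Uniform recurrence is obtained from a maximality argument on the
positions of a word and from the connectedness of Rauzy graphs. No groups
and no return words are involved. The same proof applies to connected sets.
\end{abstract}

\tableofcontents

\section{Introduction}

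This paper contains an elementary proof of a closure property of tree sets.
We begin with the property and with what is known about it.

Tree sets, also called dendric languages, were defined in~\cite{Acyclic} by
requiring that the two-sided extensions of each word form a tree. The basic
examples are the Sturmian sets and the regular interval exchange sets. A
maximal bifix decoding of a set $S$ rewrites words of $S$ over an alphabet
whose letters stand for the words of a finite $S$-maximal bifix code. The
simplest case is the reading of words by blocks of fixed length. Berth\'e,
De~Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone proved that this
operation preserves the class of uniformly recurrent tree
sets~\cite[Theorem 6.1]{Decoding}.

That the decoded set is a tree set is the easier
half~\cite[Theorem 3.13]{Acyclic}. The difficulty is uniform recurrence, which
can be lost when $S$ is not a tree set (Example~\ref{exPeriodic}). The proof
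in~\cite{Decoding} goes through the free group and rests on four theorems about
tree sets: the Return Theorem and the Saturation Theorem of~\cite{Acyclic},
the Finite Index Basis Theorem of~\cite{FiniteIndex}, and closure under
derivation.

Later work offers other routes. Dolce and Perrin showed that recurrent tree
sets are uniformly recurrent~\cite{DolcePerrin}. This shortens the original
proof, but recurrence of the decoded set still has to be established. Costa
obtained general conditions for the uniform recurrence of a decoding by working
in the free profinite monoid~\cite{Costa}. Minimality of the related skew
products with finite groups is characterized by means of return words
in~\cite{Density}. A recent profinite treatment reduces arbitrary maximal bifix
decodings of tree sets to decodings by group codes, using again the Finite Index
Basis Theorem and the Saturation Theorem~\cite[Theorem 5.4]{ProfiniteII}.

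Our proof (Theorem~\ref{thMain}) uses none of these results. Let $T$ be the
decoded set and let $z\in T$. We make two observations.
\begin{enumerate}
\item There is an integer $N$ such that, if a word of $T$ contains $z$, then so
do all its factors of length $N$ (Lemma~\ref{lemKey}). This holds for every
uniformly recurrent set $S$. It is proved by choosing a word of $S$ in which the
encoding of $z$ occurs in as many different phases as possible.
\item The Rauzy graphs of a tree set are connected, as undirected graphs
(Proposition~\ref{propRauzy}).
\end{enumerate}
By the first observation, the property of containing $z$ passes along the edges
of the Rauzy graph of order $N$ of $T$, in both directions. By the second, it
reaches every vertex. Thus $T$ is uniformly recurrent.

The closest earlier result to Lemma~\ref{lemKey} is due to Costa. He shows that a
recurrent decoding of a uniformly recurrent set is uniformly recurrent, by
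writing it as a finite union of uniformly recurrent
sets~\cite[Section 7]{Costa}. Our lemma is a combinatorial form of such a
decomposition. For dynamical analogues, see~\cite[Proposition 2.1]{Bruin}
and~\cite[Corollary 4.2]{KangJager}. The phases that we count correspond to the
parses of~\cite{BifixSturmian} and to the orbits of a bounded
speedup~\cite{Speedups}. The induction in Proposition~\ref{propRauzy} is what
remains of the folding of Rauzy graphs in~\cite[Section 4]{Acyclic} when the
labels are forgotten. The contribution of this paper is the direct proof of
Lemma~\ref{lemKey}, and the remark that with this lemma undirected connectedness
is enough. The other ingredients are known. We prove them all, so that the
argument depends on no outside result.

In Section~\ref{secPrelim}, we fix the terminology and prove the one property of
maximal bifix codes that we need. In Section~\ref{secTree}, we show that the
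decoded set is a tree set and that the Rauzy graphs of a tree set are connected.
The main result is stated and proved in Section~\ref{secDecoding}, where we also
extend it to connected sets.

\section{Preliminaries}\label{secPrelim}

This section collects the definitions concerning words and codes. They agree with
those of~\cite{Decoding}.

\subsection{Words}

Let $A$ be a finite alphabet. We write $\varepsilon$ for the empty word and $|w|$
for the length of $w\in A^*$. The \emph{positions} of $w$ are the integers
$0,1,\ldots,|w|$. A factorization $w=puq$ is an \emph{occurrence} of $u$ in $w$.
It \emph{starts} at position $|p|$ and \emph{ends} at position $|pu|$, and $u$ is
the factor \emph{between} these two positions. We then say that $w$
\emph{contains} $u$.

Let $S\subset A^*$ be a nonempty \emph{factorial} set, that is, a set closed
under taking factors. It is called
\begin{itemize}
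\item \emph{right-extendable} if for each $w\in S$ there is $b\in A$ with
$wb\in S$;
\item \emph{biextendable} if for each $w\in S$ there are $a,b\in A$ with
$awb\in S$;
\item \emph{recurrent} if $S\ne\{\varepsilon\}$ and for all $u,v\in S$ there is a
word $t$ with $utv\in S$;
\item \emph{uniformly recurrent} if it is right-extendable and each $u\in S$ is a
factor of all long enough words of $S$.
\end{itemize}
Uniform recurrence implies recurrence, since a long enough extension of $u$ to
the right contains an occurrence of $v$ after $u$.

\subsection{Bifix codes}

A set $X$ of nonempty words is a \emph{prefix code} (resp.\ a \emph{suffix code})
if none of its words is a proper prefix (resp.\ suffix) of another one. It is a
\emph{bifix code} if both conditions hold. A \emph{coding morphism} for $X$ is a
morphism $f:B^*\to A^*$ whose restriction to the alphabet $B$ is a bijection onto
$X$. If $X$ is a prefix code, then, comparing the letters from left to right, we
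see that for $u,v\in B^*$
\begin{equation}\label{eqPrefix}
f(u)\text{ is a prefix of }f(v)\quad\Longrightarrow\quad
u\text{ is a prefix of }v.
\end{equation}
The symmetric statement holds for suffix codes. Consequently, if $X$ is a bifix
code and $x,y\in A^*$,
\begin{equation}\label{eqUnitary}
\text{whenever two of the words $x$, $y$, $xy$ are in $X^*$, so is the third.}
\end{equation}

A bifix code $X\subset S$ is \emph{$S$-maximal} if no larger bifix code is
included in $S$. When $X$ is finite and $S$-maximal, with coding morphism $f$,
the set $f^{-1}(S)$ is a \emph{maximal bifix decoding} of $S$.

The next statement is part of~\cite[Theorem 4.2.2]{BifixSturmian}.

\begin{proposition}\label{propComplete}
Let $S$ be a recurrent set, let $X$ be a finite $S$-maximal bifix code and let $m$
be the maximal length of its words. Every word of $S$ of length at least $m$ has
a prefix in $X$ and a suffix in $X$.
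\end{proposition}

\begin{proof}
By symmetry, it is enough to treat prefixes. Suppose that $u\in S$ has length at
least $m$ and no prefix in $X$. Then every $v\in S$ of length at least $m$ has a
suffix in $X$. Otherwise a word $y=utv\in S$ would be longer than $m$, with no
prefix and no suffix in $X$, and $X\cup\{y\}$ would be a bifix code.

By recurrence, some $w\in S$ has $m+1$ occurrences of $u$. We count the
occurrences of words of $X$ in $w$. One of them ends at each position $j\ge m$, so
there are at least $|w|+1-m$. At most one starts at each position, and none starts
where $u$ does, so there are at most $|w|-m$. This is a contradiction.
\end{proof}

\section{Tree sets}\label{secTree}

In this section, we prove two properties of tree sets. Neither of them requires
uniform recurrence.

\subsection{Extension graphs}

Let $S$ be a factorial set, let $w\in S$ and let $U,V\subset A^+$. The undirected
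bipartite graph $G_{U,V}(w)$ has as left vertices the words $u\in U$ with
$uw\in S$, and as right vertices the words $v\in V$ with $wv\in S$. An edge joins
$u$ and $v$ when $uwv\in S$. The graph $G(w)=G_{A,A}(w)$ is the \emph{extension
graph} of $w$ in $S$. A biextendable set is a \emph{tree set} (resp.\ a
\emph{connected set}) if all its extension graphs are trees (resp.\ are
connected).

Call a finite suffix code (resp.\ prefix code) \emph{full} if every long enough
word of $A^*$ has a suffix (resp.\ a prefix) in it. The two results below, and the
method of proof, come from~\cite[Proposition 3.9 and Theorem 3.13]{Acyclic}.

\begin{lemma}\label{lemGraphs}
Let $S$ be a tree set, let $U$ be a full suffix code and let $V$ be a full prefix
code. Then $G_{U,V}(w)$ is a tree for every $w\in S$.
\end{lemma}

\begin{proof}
We use induction on the total length of the words of $U$ and $V$. If all these
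words are letters, then $U=V=A$ and the statement is the hypothesis. Otherwise, by
symmetry, we may assume that a longest word of $U$ is $a\ell$, with $a\in A$ and
$\ell$ nonempty. No suffix of $\ell$ is in $U$, and no word of $U$ is longer than
$a\ell$. Since $U$ is full, this forces $A\ell\subset U$, and
$U'=(U\setminus A\ell)\cup\{\ell\}$ is a full suffix code. Both $U'$ and $A$ have
smaller total length than $U$.

If $\ell w\notin S$, then $G_{U,V}(w)=G_{U',V}(w)$ and we are done. Otherwise
$G'=G_{U',V}(w)$ and $G''=G_{A,V}(\ell w)$ are trees by induction. The right
vertices of $G''$ are the neighbours of the left vertex $\ell$ in $G'$. The graph
$G_{U,V}(w)$ is obtained from $G'$ by deleting $\ell$ and adding $G''$, each left
vertex $b$ of $G''$ being renamed $b\ell$. Deleting $\ell$ splits $G'$ into
disjoint trees, each containing exactly one neighbour of $\ell$. So $G_{U,V}(w)$
is the tree $G''$ with one tree attached at each right vertex, and it is a tree.
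\end{proof}

\begin{proposition}\label{propTree}
If $S$ is a recurrent tree set, each maximal bifix decoding $T=f^{-1}(S)$ of $S$
is a tree set.
\end{proposition}

\begin{proof}
Let $X=f(B)$ and let $m$ be the maximal length of its words. The set $T$ is
factorial because $S$ is. For $t\in T$, we can extend $f(t)$ in $S$ by $m$ letters
on each side. Hence $T$ is biextendable by Proposition~\ref{propComplete}.

Adding to $X$ the words of $A^m$ with no suffix in $X$ gives a full suffix code
$U$. Symmetrically, we get a full prefix code $V$. By
Proposition~\ref{propComplete}, none of the added words is in $S$. Therefore $f$
identifies the extension graph of $t$ in $T$ with
$G_{X,X}(f(t))=G_{U,V}(f(t))$, which is a tree by Lemma~\ref{lemGraphs}.
\end{proof}

\subsection{Rauzy graphs}

The \emph{Rauzy graph} $\Gamma_n$ of a factorial set $T$ has the words of $T$ of
length $n$ as vertices and the words of $T$ of length $n+1$ as edges. The two ends
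of an edge are its prefix and its suffix of length $n$. We regard $\Gamma_n$ as an
\emph{undirected} graph.

\begin{proposition}\label{propRauzy}
The Rauzy graphs of a connected set, and in particular of a tree set, are
connected.
\end{proposition}

\begin{proof}
The graph $\Gamma_0$ has one vertex. Assume that $\Gamma_n$ is connected, and note
that its edges are the vertices of $\Gamma_{n+1}$. The edges of $\Gamma_n$ at a
vertex $t$ are the words $at$ and $tb$, where $a$ is a left vertex and $b$ a right
vertex of $G(t)$. An edge $(a,b)$ of $G(t)$ gives the edge $atb$ joining $at$ and
$tb$ in $\Gamma_{n+1}$. Since $G(t)$ is connected, all the edges of $\Gamma_n$ at
$t$ lie in one component of $\Gamma_{n+1}$. Since $\Gamma_n$ is connected, this
component is the same for all $t$.
\end{proof}

\section{Maximal bifix decoding}\label{secDecoding}

We now come to the closure theorem. We state it, derive it from one more lemma,
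and then record what the proof gives beyond tree sets.

\subsection{Main result}

The following is~\cite[Theorem 6.1]{Decoding}.

\begin{theorem}\label{thMain}
Let $S$ be a uniformly recurrent tree set and let $f:B^*\to A^*$ be a coding
morphism for a finite $S$-maximal bifix code. Then $f^{-1}(S)$ is a uniformly
recurrent tree set.
\end{theorem}

The example below, taken from~\cite{Decoding}, shows that uniform recurrence of
$S$ alone is not enough.

\begin{example}\label{exPeriodic}
Let $S$ be the set of factors of $ababab\cdots$, and let $f(c)=ab$, $f(d)=ba$.
Then $f^{-1}(S)=c^*\cup d^*$. This set is not recurrent, and its Rauzy graph
$\Gamma_1$ consists of two disjoint loops.
\end{example}

\subsection{Proof of the main result}

The set of Example~\ref{exPeriodic} retains a weak form of uniform recurrence: if
one of its words contains $c$, then so does every nonempty factor of that word.
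The next lemma shows that this is a general fact. It makes no assumption on
extension graphs.

\begin{lemma}\label{lemKey}
Let $T=f^{-1}(S)$ be a maximal bifix decoding of a uniformly recurrent set $S$.
For each $z\in T$ there is an integer $N$ such that, if $y\in T$ contains $z$, then
every factor of $y$ of length at least $N$ contains $z$.
\end{lemma}

\begin{proof}
Let $X=f(B)$ and let $m$ be the maximal length of its words. Call two positions of
a word of $S$ \emph{equivalent} if the factor between them is in $X^*$.
By~\eqref{eqUnitary}, this is an equivalence relation. We call its classes the
\emph{phases} of the word. By Proposition~\ref{propComplete}, each position
$j\ge m$ is equivalent to a smaller one, so a word of $S$ has at most $m$ phases.
Say that a phase is \emph{marked} if an occurrence of $f(z)$ starts at one of its
positions.

Choose $w\in S$ with the largest possible number $k$ of marked phases. Let $N$ be
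such that every word of $S$ of length at least $N$ contains $w$.

Suppose that $y=rts\in T$ contains $z$ and that $|t|\ge N$. Since $f(t)\in S$ and
$|f(t)|\ge N$, we can fix an occurrence of $w$ inside the middle factor of
$f(y)=f(r)f(t)f(s)$. Two positions of this occurrence are equivalent in $f(y)$ if
and only if they are equivalent in $w$. Thus the occurrences of $f(z)$ inside it
mark $k$ distinct phases of $f(y)$. By the choice of $w$, \emph{these are all the
marked phases of $f(y)$}.

Now the phase of the position $0$ in $f(y)$ is marked, because $y$ contains $z$.
Hence it is marked by an occurrence of $f(z)$ lying inside the middle factor
$f(t)$. This means that there is a word $p\in B^*$ such that $f(r)$ is a prefix of
$f(p)$ and $f(p)f(z)$ is a prefix of $f(r)f(t)$. By~\eqref{eqPrefix}, $r$ is a
prefix of $p$ and $pz$ is a prefix of $rt$. So $t$ contains $z$.
\end{proof}

\begin{example}
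Let $S$ be the set of factors of the Fibonacci word $abaababaabaabab\cdots$, let
$X=\{a,baab,bab\}$ and let $f(z)=bab$. The word $babaabaabab\in S$ has two phases,
\[
\{0,3,4,5,9,10\}\quad\text{and}\quad\{1,2,6,7,8,11\}.
\]
Both are marked, since $bab$ starts at positions $0$ and $8$. In
Example~\ref{exPeriodic}, on the other hand, the phases are given by the parity of
the positions, and $f(c)=ab$ never marks both of them.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thMain}]
By Proposition~\ref{propTree}, $T=f^{-1}(S)$ is a tree set. By
Proposition~\ref{propRauzy}, its Rauzy graphs are connected.

Let $z\in T$ and let $N\ge|z|$ be as in Lemma~\ref{lemKey}. Since $T$ is
right-extendable, some vertex of $\Gamma_N$ contains $z$. If one end of an edge $y$
of $\Gamma_N$ contains $z$, then $y$ contains $z$, and so does the other end by
Lemma~\ref{lemKey}. As $\Gamma_N$ is connected, every word of $T$ of length $N$
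contains $z$. Thus $T$ is uniformly recurrent.
\end{proof}

\subsection{Connected sets}

The tree condition entered the last paragraph only through the connectedness of
$\Gamma_N$. This yields a criterion valid for every uniformly recurrent set. The
equivalence of (i) and (ii) is due to Costa~\cite[Corollary 7.2]{Costa}.

\begin{corollary}\label{corCriterion}
For a maximal bifix decoding $T$ of a uniformly recurrent set, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ is uniformly recurrent.
\item[\rm(ii)] $T$ is recurrent.
\item[\rm(iii)] All Rauzy graphs of $T$ are connected.
\end{enumerate}
\end{corollary}

\begin{proof}
We have seen that (i) implies (ii). If $u,v$ have length $n$, a word $utv\in T$
gives a path from $u$ to $v$ in $\Gamma_n$, so (ii) implies (iii). Finally, $T$ is
right-extendable by Proposition~\ref{propComplete}, so the second paragraph of the
proof of Theorem~\ref{thMain} shows that (iii) implies (i).
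\end{proof}

In particular, acyclicity plays no part in the preservation of uniform recurrence.
For results on bifix codes in connected sets obtained by profinite methods,
see~\cite{GroupOfCode,Costa}.

\begin{corollary}
Every maximal bifix decoding of a uniformly recurrent connected set is a uniformly
recurrent connected set.
\end{corollary}

\begin{proof}
Lemma~\ref{lemGraphs} holds with connected sets and connected graphs in place of
tree sets and trees. Indeed, if $G'$ is connected, each component left by the
deletion of $\ell$ contains a neighbour of $\ell$, and so it meets the connected
graph $G''$. The proof of Proposition~\ref{propTree} then shows that the decoding
is a connected set. It is uniformly recurrent by Proposition~\ref{propRauzy} and
Corollary~\ref{corCriterion}.
\end{proof}

\end{document}
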